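\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,tabularx}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\numberwithin{equation}{section}
\newcommand{\K}{\mathcal{K}}
\newcommand{\R}{\mathbb{R}}
\DeclareMathOperator{\range}{range}
\DeclareMathOperator{\rank}{rank}

\title{Bounding the leverage scores of column subsets\\ via pairs of unit vectors}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We give an elementary proof of the theorem of Sobczyk and Gallopoulos that compares the
leverage scores of $k$ selected columns of a matrix with those of its best rank-$k$
approximation. We take the same linear combination of the selected columns in both
matrices, compare one coordinate of the two normalized results, and maximize over the
coefficients. The argument uses no projectors, principal angles or results on distances
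between subspaces, and it gives the original bound under the original hypotheses. The same
pairing yields a refinement that is asymptotically attained by $2\times2$ matrices.
\end{abstract}

\section{Introduction}

In this note we study how well $k$ columns of a matrix $A\in\R^{n\times d}$ reproduce the
statistical leverage scores of its best rank-$k$ approximation $A_k$. Leverage scores
measure the influence of observations in regression \cite{HW} and serve as sampling weights
in randomized linear algebra \cite{DMMW,EKN}. For nearly rank deficient input, Sobczyk and
Gallopoulos \cite{SG} estimate them from a submatrix $A_{:,\K}$ of $k$ linearly independent
columns. Their main result \cite[Thm.~2.3]{SG} is the inequality
\begin{equation}\label{eq:SG}
|\theta_i(A_k)-\theta_i(A_{:,\K})|
\le\left(\sqrt{\theta_i(A_k)}+\sqrt{\theta_i(A_{:,\K})}\right)
\frac{\sigma_{k+1}(A)}{\sigma_k(A_{:,\K})},
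\end{equation}
where $\theta_i$ is the score of the $i$-th row.

The difficulty in \eqref{eq:SG} is an asymmetry. The ratio on the right directly bounds the
distance from a unit vector of $\range(A_{:,\K})$ to $\range(A_k)$, whereas a two-sided
bound on the scores also calls for control in the opposite direction. The existing
arguments obtain this from a theorem on pairs of subspaces of equal dimension. We show that
an identity for two unit vectors is enough.

\subsection{Notation}

Norms are Euclidean for vectors and spectral for matrices. We write $e_i$ for the $i$-th
standard basis vector, $x_i=e_i^\top x$, and $[n]=\{1,\dots,n\}$. The submatrix of $A$ with
columns indexed by $\K\subseteq[d]$ is $A_{:,\K}$. Singular values are listed in decreasing
order, with $\sigma_j(A)=0$ for $j>\rank(A)$. By $A_k$ we mean any best rank-$k$
approximation of $A$, for example a truncated SVD, so that
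\[
\rank(A_k)\le k,\qquad \|A-A_k\|=\sigma_{k+1}(A).
\]
The leverage scores of a matrix $M$ are $\theta_i(M)=\|e_i^\top U\|^2\in[0,1]$, where the
columns of $U$ are an orthonormal basis of $\range(M)$.

\subsection{Contributions}

\subsubsection*{A simpler proof}
Section~\ref{sec:basic} contains a complete proof of \eqref{eq:SG}. Its tools are the
Cauchy--Schwarz inequality, the expansion of a square, and the fact that $k$ independent
vectors span a space of dimension at most $k$ that contains them. Table~\ref{tab:proofs}
compares it with the proof in \cite{SG} and with the shortest alternative that we know how
to assemble from the literature, which is described in Section~\ref{sec:related}.

\begin{table}[htb]
\centering\small
\caption{Proofs of \eqref{eq:SG}. Here $H$ and $\tilde H$ are the orthogonal projectors
onto $\range(A_k)$ and $\range(A_{:,\K})$. The last column gives the fact that makes the
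bound two-sided.}
\label{tab:proofs}
\medskip
\begin{tabularx}{\textwidth}{l X X}
\hline
Proof & Objects compared & Symmetry step\\
\hline
\cite{SG} & Blocks of a pivoted QR and an SVD
 & A lemma on subspace distances, resting on \cite[Thm.~2.5.1]{GVL}\\
Section~\ref{sec:related} & The projectors $H$ and $\tilde H$
 & $\|(I-H)\tilde H\|=\|(I-\tilde H)H\|$ for equal ranks, via singular values of a
   product of orthonormal bases\\
Theorem~\ref{thm:main} & Two unit vectors $x$ and $y$
 & $\|x-\tau y\|=\|y-\tau x\|$, by squaring\\
\hline
\end{tabularx}
\end{table}

\subsubsection*{Refinement and tightness}
Section~\ref{sec:refine} uses the same two vectors to improve \eqref{eq:SG} for scores
close to one, and shows that the constant in \eqref{eq:SG} is optimal. The proof of the
main theorem does not depend on that section.

\section{Basic properties}\label{sec:basic}

We first express a leverage score as a maximum and then compare two such maxima.

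\subsection{Leverage scores as largest coordinates}

Let $M\ne0$ and let $U$ be an orthonormal basis of $\range(M)$. The unit vectors of
$\range(M)$ are the vectors $Uw$ with $\|w\|=1$, and by Cauchy--Schwarz the largest value
of $|e_i^\top Uw|$ is $\|e_i^\top U\|$. This gives the well known formula
\begin{equation}\label{eq:max}
\sqrt{\theta_i(M)}=\max\{\,|x_i| : x\in\range(M),\ \|x\|=1\,\}.
\end{equation}

\subsection{Leverage scores of column subsets}

We prove the main result in square root form.

\begin{theorem}\label{thm:main}
Let $A\in\R^{n\times d}$, let $A_{:,\K}$ consist of $k\ge1$ linearly independent columns of
$A$, and set $\epsilon=\sigma_{k+1}(A)/\sigma_k(A_{:,\K})$. For every $i\in[n]$,
\begin{equation}\label{eq:main}
\left|\sqrt{\theta_i(A_k)}-\sqrt{\theta_i(A_{:,\K})}\right|\le\epsilon .
\end{equation}
Multiplying by the sum of the two square roots gives \eqref{eq:SG}.
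\end{theorem}

\begin{proof}
Scores lie in $[0,1]$, so we may assume $\epsilon<1$. Let $C=A_{:,\K}$ and
$B=(A_k)_{:,\K}$. Since $C-B$ is a submatrix of $A-A_k$, every nonzero $z\in\R^k$ satisfies
\begin{equation}\label{eq:close}
\|Cz-Bz\|\le\sigma_{k+1}(A)\|z\|\le\epsilon\|Cz\|.
\end{equation}
In particular $Bz\ne0$, so the $k$ columns of $B$ are independent and span $\range(A_k)$.

Put $x=Cz/\|Cz\|$, $y=Bz/\|Bz\|$ and $\tau=\|Bz\|/\|Cz\|$. Then \eqref{eq:close} reads
$\|x-\tau y\|\le\epsilon$. Also $\|y-\tau x\|\le\epsilon$, because both norms have square
$1-2\tau x^\top y+\tau^2$. Therefore
\[
|x_i^2-y_i^2|=|x_i(x_i-\tau y_i)-y_i(y_i-\tau x_i)|\le\epsilon\,(|x_i|+|y_i|),
\]
so $|x_i|$ and $|y_i|$ differ by at most $\epsilon$. This holds for every $z\ne0$, hence
their maxima over $z$ also differ by at most $\epsilon$. By \eqref{eq:max}, these maxima
are $\sqrt{\theta_i(A_{:,\K})}$ and $\sqrt{\theta_i(A_k)}$.
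\end{proof}

In \cite{SG} the theorem is phrased for a pivoted factorization $AP=QR$ whose leading
$k\times k$ block $R_{11}$ is invertible, with $\sigma_k(R_{11})$ in the denominator. There
$A_{:,\K}=Q_1R_{11}$, where $Q_1$ has orthonormal columns. Thus $A_{:,\K}$ has independent
columns and $\sigma_k(A_{:,\K})=\sigma_k(R_{11})$. Since permuting columns does not change
a range, Theorem~\ref{thm:main} gives that statement in full. It includes the cases
$k=\rank(A)$ and $\sigma_k(A)=\sigma_{k+1}(A)$.

The proof never uses the optimality of $A_k$. It applies unchanged to any
$X\in\R^{n\times d}$ of rank at most $k$, with $\|A-X\|$ in place of $\sigma_{k+1}(A)$.

\section{Refinement and tightness}\label{sec:refine}

Throughout this section $\theta=\theta_i(A_k)$ and $\tilde\theta=\theta_i(A_{:,\K})$.

\subsection{A bound for small and large scores}

Keeping track of the other coordinates of $x$ and $y$ gives a stronger inequality.

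\begin{proposition}\label{prop:refined}
Under the hypotheses of Theorem~\ref{thm:main},
\begin{equation}\label{eq:refined}
|\theta-\tilde\theta|\le
\left(\sqrt{\theta(1-\tilde\theta)}+\sqrt{\tilde\theta(1-\theta)}\right)\epsilon .
\end{equation}
\end{proposition}

\begin{proof}
Write $\tilde\theta=\sin^2\alpha$ and $\theta=\sin^2\beta$ with $\alpha,\beta\in[0,\pi/2]$.
The factor in parentheses is $\sin(\alpha+\beta)$, and
$\tilde\theta-\theta=\sin(\alpha+\beta)\sin(\alpha-\beta)$. It therefore suffices to show
that $|\sin(\alpha-\beta)|\le\epsilon$, and we may assume $\epsilon<1$.

For $z\ne0$, take $x,y,\tau$ as in the previous proof and write $|x_i|=\sin\alpha_z$ and
$|y_i|=\sin\beta_z$ with $\alpha_z,\beta_z\in[0,\pi/2]$. Cauchy--Schwarz on the remaining
coordinates gives
$x^\top y\le\sin\alpha_z\sin\beta_z+\cos\alpha_z\cos\beta_z=\cos(\alpha_z-\beta_z)$.
As $\tau>0$,
\[
\epsilon^2\ge\|x-\tau y\|^2\ge1-2\tau\cos(\alpha_z-\beta_z)+\tau^2
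\ge\sin^2(\alpha_z-\beta_z).
\]
Hence $|\alpha_z-\beta_z|\le\arcsin\epsilon$ for all $z$. By \eqref{eq:max}, the maxima of
$\alpha_z$ and $\beta_z$ are $\alpha$ and $\beta$, so $|\alpha-\beta|\le\arcsin\epsilon$.
\end{proof}

\subsection{An extremal family}

Fix distinct $\alpha,\beta\in[0,\pi/2]$, take $k=i=1$ and $\K=\{1\}$, and let
\[
A=\begin{pmatrix}\sin\alpha&\lambda\sin\beta\\ \cos\alpha&\lambda\cos\beta\end{pmatrix},
\qquad\lambda>0 .
\]
Then $\tilde\theta=\sin^2\alpha$ and $\sigma_1(A_{:,\K})=1$. As $\lambda\to\infty$, the
matrix $A/\lambda$ tends to a rank-one matrix of norm one whose range is spanned by
$(\sin\beta,\cos\beta)^\top$. Taking for $A_1$ the truncated SVD, we obtain
\[
\theta\to\sin^2\beta,\qquad
\epsilon=\sigma_2(A)=\frac{|\det A|}{\sigma_1(A)}\to|\sin(\alpha-\beta)| .
\]
Both sides of \eqref{eq:refined} thus tend to the same positive limit. For $\alpha=0$ the
same is true of \eqref{eq:SG} and \eqref{eq:main}. None of the three bounds can be improved
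by a constant factor.

\section{Related work}\label{sec:related}

Inequality \eqref{eq:SG} is due to Sobczyk and Gallopoulos \cite{SG}, who combine it with
sketching and rank revealing QR to analyze their estimators. The question of when selected
columns approximate a dominant subspace goes back to Golub, Klema and Stewart \cite{GKS},
and Chan and Hansen \cite{CH} bound the corresponding angle for rank revealing QR. Estimate
\eqref{eq:close} is the vector form of the residual bound used in this line of work and in
\cite{SG}.

Holodnak, Ipsen and Wentworth \cite[Thm.~2.2]{HIW} bound changes in leverage scores by
principal angles, with a factor $\sqrt{\theta(1-\theta)}$ that anticipates
\eqref{eq:refined}. Proposition~\ref{prop:refined} can also be derived from the residual
bound and known inequalities for changes in angles between subspaces; cf.\ \cite{KA}.
Gu, Song, Yin and Zhang \cite[App.~G.3]{GSYZ} treat square roots of scores as projected
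lengths and compare them through the difference of two projectors. Palitta and Portaro
\cite[Thm.~4]{PP} use that difference to analyze the randomized range finder.

The shortest proof of \eqref{eq:SG} that we can extract from these works runs as follows.
Let $A_k$ be a truncated SVD, let $C=A_{:,\K}$, and let $H,\tilde H$ be as in
Table~\ref{tab:proofs}. The residual bound is
$\|(I-H)\tilde H\|=\|(I-H)CC^\dagger\|\le\epsilon$, and the triangle inequality then gives
$\|\tilde He_i\|\le\|He_i\|+\epsilon$. For the opposite inequality one needs
\begin{equation}\label{eq:gap}
\|(I-\tilde H)H\|=\|(I-H)\tilde H\|,
\end{equation}
which holds because the ranks are equal; see \cite[Thm.~2.5.1]{GVL} and
\cite[Thm.~I.6.34]{Kato}. Simply exchanging the two matrices in the residual bound is not
enough, since it puts $\sigma_k(HC)\le\sigma_k(C)$ in the denominator. This route is brief
if \eqref{eq:gap} is quoted, but \eqref{eq:gap} is the content of the auxiliary lemma of
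\cite{SG}. To prove it, one takes orthonormal bases $U,W$ of the two ranges, identifies the
squares of the two sides as $1-\sigma_k(W^\top U)^2$ and $1-\sigma_k(U^\top W)^2$, and uses
the invariance of singular values under transposition. Our proof removes this matrix
identity. Pairing the vectors first reduces the required symmetry to a pair of lines, and
maximizing last gives both inequalities at once.

The individual ingredients are classical. Formula \eqref{eq:max} is standard
\cite[\S10.5]{EKN}, and a variational argument has recently been used for a Lipschitz bound
on ridge leverage scores \cite[App.~B]{TT}. The passage from injectivity to surjectivity is
the usual dimension count for nearby subspaces; cf.\ \cite[\S I.6.8]{Kato}. The identity
$\|x-\tau y\|=\|y-\tau x\|$ is the symmetry lemma of potential theory \cite[Ch.~1]{ABR},
and our splitting of $x_i^2-y_i^2$ is a scalar counterpart of the splitting of
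$e_i^\top(H-\tilde H)e_i$ in \cite{SG}. What we contribute is their combination into a
direct proof, which we have not found elsewhere.

\section{Conclusions}

We have proved the column subset bound of \cite{SG} by writing the two leverage scores as
maxima over a common coefficient vector and comparing the maximized quantities pointwise.
No perturbation theory for subspaces is needed, and the constant obtained is optimal. For
any selection rule that guarantees $\sigma_k(A_{:,\K})\ge\sigma_k(A)/\gamma$, our bounds
hold with $\gamma\,\sigma_{k+1}(A)/\sigma_k(A)$ in place of $\epsilon$. The extremal family
above selects a poor column, so it remains of interest to determine how much can be gained
for specific rank revealing rules.

\end{document}
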